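# Rigidity of frame shrinkage: all dual frames, all Hilbert metrics, and the distance to the analysis prox

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geppert and Plonka proved that $T^\dagger S_\gamma T$ is a proximity operator for the inner product $\langle Tx,Ty\rangle$. We replace this sufficient condition by a classification covering arbitrary dual frames and inner products, infinite frames, and complex or group shrinkage. For a frame without parallel vectors, a shrinkage operator is a proximity operator as soon as it is nonexpansive. This happens exactly when the synthesis is a weighted least-squares inverse and the metric is the matching one. For the canonical dual we find all admissible metrics, even if nonconvex penalties are allowed. We then show that nonexpansiveness survives on an open set of duals in a non-Hilbert norm. Finally, for $L$ frame vectors we bound the distance to the exact proximity operator of $\gamma\|T\cdot\|_1$ by $\frac\gamma2\sqrt{L-1}$, which is optimal for odd $L$.

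## 1. Previous results

Let $T\in\mathbb R^{L\times N}$ have rank $N$, and let $S_\gamma$ be soft thresholding at level $\gamma>0$. The main theorem of Geppert and Plonka [GP] says that $T^\dagger S_\gamma T$ is the proximity operator of a convex function $\Phi$ for the inner product $\langle Tx,Ty\rangle$. They also ask how far this operator is from the proximity operator of $\gamma\|T\cdot\|_1$. The strongest related results that I know are the following.

* Hasannasab, Hertrich, Neumayer, Plonka, Setzer and Steidl [H+] extended the theorem to $T^\dagger\operatorname{prox}_g(T\cdot+b)$ in Hilbert spaces, for $T$ with closed range, and computed $\Phi$. They use one synthesis operator, $T^\dagger$, and one metric.
* Combettes [C] and Combettes and Cornejo [CC1, CC2] developed proximal compositions and mixtures. In particular, $U^*\operatorname{prox}_gU$ is a proximity operator when $\|U\|\le1$. This includes weighted sums of such maps. These conditions are again only sufficient.
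* Gribonval and Nikolova [GN] characterized proximity operators of nonconvex penalties as selections of convex subdifferentials. They deduced that overlapping social shrinkage is not a Euclidean proximity operator. For finite networks, Jacobian symmetry and its relation to tied weights are studied in [IBM, Sa].
* The estimates of [CC1, CC2] give $0\le\gamma\|T\cdot\|_1-\Phi\le\gamma^2L/2$. By strong convexity, the two proximity operators therefore differ by at most $\gamma\sqrt{L/2}$ in the norm $|T\cdot|$. Related approximations are studied in [MR, CSWK].

To my knowledge, Theorems A–D below are new, with the following qualification. The sufficiency of the algebraic conditions in Theorems A and B follows in substance from [H+] or [C] by rescaling the frame. The new content of those two theorems is the converse, which in Theorem A requires no gradient structure.

## 2. Results

### Setting

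Let $H\ne\{0\}$ be a real Hilbert space and $J$ a finite or countable set. Let $\mathcal K=\bigoplus_{j\in J}\mathcal K_j$ be a Hilbert sum of Euclidean spaces of dimensions $1\le d_j<\infty$. Consider bounded linear operators
$$T:H\to\mathcal K,\quad Tx=(T_jx)_j,\qquad R:\mathcal K\to H,\quad Rc=\sum_jR_jc_j,\qquad RT=I.$$
Assume that each $T_j$ is onto, and put $V_j=\operatorname{ran}T_j^*$. Write $\Sigma=T^*T$, so that $T^\dagger=\Sigma^{-1}T^*$.

In the *scalar case* all $d_j=1$, $T_jx=\langle t_j,x\rangle$ and $R_jc=cr_j$. Then $(t_j)$ is any frame of nonzero vectors and $(r_j)$ is any dual frame. Complex frames correspond to $d_j=2$.

A *rule* is a map $\sigma_j:\mathcal K_j\to\mathcal K_j$ of the following form.

* If $d_j=1$, it is nondecreasing and 1-Lipschitz, with $\sigma_j(0)=0$.
* If $d_j\ge2$, then $\sigma_j(se)=\varphi_j(s)e$ for $s\ge0$ and $|e|=1$, where $\varphi_j$ is nondecreasing and 1-Lipschitz, with $\varphi_j(0)=0$.

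Every rule is a proximity operator, and $\rho_j=I-\sigma_j$ is again a rule. We call $\sigma_j$ a *shrinkage* if $\rho_j\not\equiv0$, if $|\rho_j(v)|=o(|v|)$ as $|v|\to\infty$, and if $\rho_j$ is bounded when $d_j\ge2$. Real, complex and group soft thresholding are shrinkages, with arbitrary thresholds $\gamma_j>0$. So are the scalar proximity operators of $\gamma_j|\cdot|^p$ for $1\le p<2$.

With $\sigma$ and $\rho$ acting blockwise, we study
$$D=R\sigma T=I-R\rho T.$$

A *metric* is a bounded self-adjoint operator $M\ge cI$, $c>0$. We write $H_M$ for $H$ with the inner product $\langle x,y\rangle_M=\langle Mx,y\rangle$. We call $D$ a *generalized prox* on $H_M$ if, for some proper function $\Phi:H\to\mathbb R\cup\{+\infty\}$,
$$Dx\in\operatorname*{argmin}_y\ \tfrac12\|x-y\|_M^2+\Phi(y)\qquad\text{for all }x.$$
We call it a *prox* if $\Phi$ can be chosen convex and lower semicontinuous.

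We use the following condition on parallel frame elements.

> $(*)$ If $k\ne j$ and $V_k\subseteq V_j$, then $d_j=1$ and one of $R_jT_j$, $R_kT_k$ is a nonnegative multiple of the other.

In the scalar case, $(*)$ holds for every dual of a frame without parallel vectors. It also holds for the canonical dual of every frame. Zero rows of $T$ can be deleted without changing $D$, so the whole setting of [GP] is included.

### The classification

**Theorem A.** Let all $\sigma_j$ be shrinkages and let $M$ be a metric. Under $(*)$, the following are equivalent.

1. $D$ is a prox on $H_M$.
2. $D$ is nonexpansive on $H_M$.
3. $I-D$ is monotone on $H_M$.
4. There are numbers $w_j\ge0$ such that $MR_j=w_jT_j^*$ for all $j$.
5. The iteration $x_{n+1}=D(x_n-Qx_n+b)$ converges for all $x_0,b\in H$ and every operator $Q$ that is self-adjoint on $H_M$ and satisfies $\|I-Q\|_M<1$.

In the scalar case, without assuming $(*)$, $D$ is a prox on $H_M$ if and only if it is firmly nonexpansive on $H_M$.

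For finite frames, condition 4 says that
$$M=T^*WT,\qquad R=(T^*WT)^{-1}T^*W,\qquad W=\operatorname{diag}(w_j)\ge0.$$
The main theorem of [GP] is the implication $4\Rightarrow1$ with $W=I$.

For $M=I$, the iteration in condition 5 is forward–backward splitting for a strongly convex data term $\frac12\|Kx-f\|^2$ with step $0<\lambda<2/\|K\|^2$. Here $Q=\lambda K^*K$ and $b=\lambda K^*f$.

For the canonical dual, let $P=TT^\dagger$, with blocks $P_{jk}=T_j\Sigma^{-1}T_k^*$. The *frame graph* on $J$ joins $j$ and $k$ when $P_{jk}\ne0$.

**Theorem B.** Let $R=T^\dagger$. Assume one of the following.

* (a) We are in the scalar case, and all $\sigma_j$ are shrinkages.
* (b) $V_k\not\subseteq V_j$ for all $k\ne j$, and all $\sigma_j$ are nonlinear rules.

Then the following are equivalent.

1. $D$ is a generalized prox on $H_M$.
2. $D$ is a prox on $H_M$.
3. $M=\sum_jw_jT_j^*T_j$, where $w$ is constant on each component of the frame graph and $0<\inf w_j\le\sup w_j<\infty$.

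In particular, if the graph is connected, the metric of [GP, H+] is the only admissible one up to a factor. The original metric $M=I$ is admissible if and only if each $V_j$ lies in an eigenspace of $\Sigma$.

The last condition means that the frame is a union of tight frames of mutually orthogonal subspaces. Case (b) includes activation functions such as ReLU.

### Beyond Hilbert norms

For a generic frame with $N\ge2$ and $L\ge N+2$, Theorem A shows that almost every dual fails to give a nonexpansive operator in any Hilbert norm (Corollary 3). Nevertheless, nonexpansiveness extends to an open set of duals.

**Theorem C.** Let $T\in\mathbb R^{L\times N}$ have rank $N$. There are a norm $\nu$ on $\mathbb R^N$ and constants $\varepsilon,c>0$, depending only on $T$, with the following property. For every left inverse $R$ with $\|R-T^\dagger\|\le\varepsilon$, all scalar rules $\sigma_j$, and all $x,y$,
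$$\nu(Dx-Dy)+c\,|\rho(Tx)-\rho(Ty)|\le\nu(x-y).$$

### Distance to the exact proximity operator

**Theorem D.** Let $T\in\mathbb R^{L\times N}$ have rank $N$, let $D=T^\dagger S_\gamma T$, and put
$$\widehat Dx=\operatorname*{argmin}_y\ \tfrac12|T(x-y)|^2+\gamma\|Ty\|_1 .$$

1. For all $x$, $\ |T(Dx-\widehat Dx)|\le\frac\gamma2\sqrt{L-1}$.
2. Fix $2\le N<L$. The supremum of the left side over all $x$ and all $T$ with $T^*T=I$ equals $\frac\gamma2\sqrt{L-1}$ if $L$ is odd. It is at least $\frac\gamma2\sqrt{L-1-\frac1{L-1}}$ if $L$ is even.
3. $D=\widehat D$ if and only if the nonzero rows of $T$, after deleting repetitions up to sign, form a basis.

For Parseval frames, $\widehat D$ is the Euclidean proximity operator of $\gamma\|T\cdot\|_1$, and the distance in Theorem D is Euclidean. I do not determine the exact supremum for even $L$ or for $N=1$.

### Standard facts

A map $F$ is *cyclically monotone* if $\sum_i\langle Fx_i,x_{i+1}-x_i\rangle\le0$ for every finite cycle of points. We use the following facts about maps defined on a whole Hilbert space.

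* **(F1)** A map is a prox if and only if it is nonexpansive and cyclically monotone. This is [Mo, Cor. 10.c] together with Rockafellar's theorem that a cyclically monotone map is a selection of a convex subdifferential; see [BC]. If $F$ is a prox, then $I-F$ is a prox, and both are firmly nonexpansive.
* **(F2)** A generalized prox is cyclically monotone [GN, Thm. 1].
* **(F3)** A continuous cyclically monotone map is the gradient of a convex $C^1$ function [GN, Thm. 1 and Cor. 1]. Its Fréchet derivative is therefore symmetric wherever it exists.

## 3. Isolating one frame direction

The main tool is an average along a ray on which one coefficient stays fixed. In the limit, all unrelated coefficients contribute only a linear map, and for shrinkages this map is zero.

Let $B:\mathcal K\to H$ be bounded and linear. Put
$$F=B\rho T,\qquad E_j=\{k:V_k\subseteq V_j\},\qquad F_j(h)=\sum_{k\in E_j}B_k\rho_k(T_kh).$$
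The series converges unconditionally, and $F_j$ is Lipschitz.

**Lemma 1.** Let the $\rho_k$ be arbitrary rules, and fix $j$. There are $z\in\ker T_j$, numbers $s_n\to\infty$, and a bounded linear operator $A$ such that
$$\lim_{n\to\infty}\frac1{s_n}\int_0^{s_n}\big[F(sz+h)-F(sz)\big]\,ds=F_j(h)+Ah\qquad\text{for all }h\in H.$$
If each $\rho_k(v)$ is $o(|v|)$ as $|v|\to\infty$, then $A=0$.

*Proof.* For $k\notin E_j$, the space $\ker T_k\cap\ker T_j$ is a proper closed subspace of $\ker T_j$. By Baire's theorem, there is $z\in\ker T_j$ with $T_kz\ne0$ for every $k\notin E_j$.

For $k\in E_j$ we have $T_kz=0$. These indices contribute exactly $F_j(h)$ to the integrand.

Fix $k\notin E_j$ and write $T_kz=ae$ with $a>0$ and $|e|=1$. Put $\varphi(s)=\langle\rho_k(se),e\rangle$ for $s\ge0$. This function is 1-Lipschitz, and $0\le\varphi(s)\le s$. Fix $v=\beta e+v_\perp$ with $v_\perp\perp e$. Since $|sae+v|=sa+\beta+O(1/s)$, we have, as $s\to\infty$,
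$$\rho_k(sae+v)-\rho_k(sae)=\big[\varphi(sa+\beta)-\varphi(sa)\big]e+\frac{\varphi(sa)}{sa}v_\perp+O(1/s).$$
The integral of the bracket telescopes. Hence the mean of the left side over $[0,S]$ is
$$\frac{\varphi(Sa)}{Sa}\,\beta e+\left(\frac1S\int_0^S\frac{\varphi(sa)}{sa}\,ds\right)v_\perp+o(1)\qquad(S\to\infty).$$

The two scalar coefficients lie in $[0,1]$ and do not depend on $v$. A diagonal argument gives a sequence $s_n\to\infty$ along which they converge for every $k\notin E_j$. The means then converge to $A_kv$, where $A_k$ is linear and $\|A_k\|\le1$. If $\varphi(s)=o(s)$, then $A_k=0$.

Now take $v=T_kh$. The $k$-th mean has norm at most $|T_kh|$, and these bounds are square summable. Dominated convergence therefore gives convergence in $\mathcal K$. Apply $B$, and set $A=\sum_{k\notin E_j}B_kA_kT_k$. ∎

Monotonicity, cyclic monotonicity and Lipschitz bounds are preserved by translating the argument, adding constants, averaging, and taking pointwise limits. So the limit in Lemma 1 inherits each of these properties. The same holds if a fixed linear map is added to $\pm F$.

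## 4. Proof of Theorem A

The implication $1\Rightarrow2$ is part of (F1), and $2\Rightarrow3$ follows from the Cauchy–Schwarz inequality.

### $3\Rightarrow4$

Take $B=MR$, so that $F=M(I-D)$ is monotone on $H$. By Lemma 1, every $F_j$ is monotone.

We have $F_j(0)=0$, and $F_j(h+u)=F_j(h)$ for $u\in\ker T_j$. Thus $\langle F_j(h),h+u\rangle\ge0$ for all $u\in\ker T_j$. Since $u$ ranges over a subspace,
$$F_j(h)\in V_j\qquad\text{for all }h. \tag{1}$$

*Case $d_j=1$.* If $r_j=0$, take $w_j=0$. Otherwise, $(*)$ gives for each $k\in E_j$
$$t_k=a_kt_j,\qquad a_kr_k=c_kr_j,\qquad a_k\ne0,\quad c_k\ge0,$$
with $a_j=c_j=1$. Consequently,
$$F_j(h)=\chi(\langle t_j,h\rangle)\,Mr_j,\qquad \chi(s)=\sum_{k\in E_j}c_k\,\frac{\rho_k(a_ks)}{a_k}. \tag{2}$$
Every term of $s\chi(s)$ is nonnegative. Choose $s$ with $\rho_j(s)\ne0$; then $s\chi(s)>0$. By (1), $Mr_j=w_jt_j$ for some real $w_j$. For $h$ with $\langle t_j,h\rangle=s$, we obtain
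$$0\le\langle F_j(h),h\rangle=w_j\,s\chi(s).$$
Thus $w_j\ge0$.

*Case $d_j\ge2$.* Here $E_j=\{j\}$ by $(*)$. The values of $\rho_j$ span $\mathcal K_j$, so (1) gives $MR_j=T_j^*X$ for a linear map $X$ on $\mathcal K_j$. Since $T_j$ is onto and $F_j$ is monotone, $X\rho_j$ is monotone.

There is $c\in(0,\infty)$ such that $\rho_j(se)\to ce$ as $s\to\infty$, for every unit vector $e$. Test monotonicity at $se$ and $s\tau f$, where $e,f$ are unit vectors and $\tau>0$. Divide by $s$, let $s\to\infty$, and then let $\tau\downarrow0$. This gives
$$\langle X(e-f),e\rangle\ge0.$$
So $f\mapsto\langle f,X^*e\rangle$ attains its maximum over the unit sphere at $f=e$. Therefore $X^*e=|X^*e|\,e$ for every unit vector $e$. A linear map for which every nonzero vector is an eigenvector is scalar. Hence $X=w_jI$ with $w_j\ge0$.

### $4\Rightarrow1$

This step holds for arbitrary rules and does not use $(*)$. We have, pointwise,
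$$M=MRT=\sum_jw_jT_j^*T_j,\qquad MD=\sum_jw_jT_j^*\sigma_jT_j.$$
Each summand of $MD$ is cyclically monotone, so $D$ is cyclically monotone on $H_M$. Moreover, for all $u$,
$$\langle Dx-Dy,u\rangle_M\le\sum_jw_j|T_j(x-y)|\,|T_ju|\le\|x-y\|_M\|u\|_M.$$
Thus $D$ is nonexpansive on $H_M$, and (F1) applies.

### $2\Leftrightarrow5$

If condition 2 holds, the iteration map is a strict contraction, so the iteration converges.

Suppose instead that $\|Dx-Dy\|_M>\|x-y\|_M$ for some $x,y$. Put
$$\theta=\frac{\|x-y\|_M}{\|Dx-Dy\|_M}\in(0,1).$$
The vectors $\theta(Dx-Dy)$ and $y-x$ have the same norm. So there is a self-adjoint isometry $U$ of $H_M$, either a reflection or the identity, with $\theta U(Dx-Dy)=y-x$.

Set $Q=I-\theta U$ and $b=y-\theta UDx$. Then $\|I-Q\|_M=\theta<1$, and
$$(I-Q)Dx+b=y,\qquad (I-Q)Dy+b=x.$$
Started at $Dx$, the iteration alternates between the distinct points $Dx$ and $Dy$.

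### The scalar case without $(*)$

A prox is firmly nonexpansive by (F1). Conversely, let $D$ be firmly nonexpansive on $H_M$. Then $I-D$ is monotone and nonexpansive on $H_M$.

The proof of (1) did not use $(*)$. Hence $F_j(h)=f_j(\langle t_j,h\rangle)t_j$ for a real function $f_j$. This function is nondecreasing because $F_j$ is monotone, so $F_j$ is cyclically monotone.

The distinct sets $E_j$ partition $J$, and $F$ is the sum of the corresponding maps $F_j$. Thus $I-D$ is cyclically monotone on $H_M$. By (F1), both $I-D$ and $D$ are proxes. ∎

**Remarks.**

(i) Condition $(*)$ cannot be dropped from the five-way equivalence. For $T=(1,2)^\top$ and $R=(2,-\frac12)$, the map $Dx=2S_1(x)-\frac12S_1(2x)$ has slopes $0,-1,1$. It is nonexpansive but not monotone. Also, in the scalar case, condition 4 itself implies $(*)$.

(ii) The proof of $3\Rightarrow4$ uses only the monotonicity of $B\rho T$, and not the identity $RT=I$. For example, a finite network $x\mapsto\sum_j\tanh(\langle t_j,x\rangle+b_j)r_j$ with nonzero, pairwise nonparallel $t_j$ is monotone if and only if $r_j=w_jt_j$ with $w_j\ge0$. To see this, take $\rho_j=\tanh(\cdot+b_j)-\tanh b_j$.

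## 5. Nonconvex penalties and the proof of Theorem B

For finitely many scalar coefficients, the next lemma is a form of the classical linear independence of ridge functions [Pi]. Lemma 1 allows infinitely many coefficients and blocks.

**Lemma 2.** Let $D$ be a generalized prox on $H_M$, and fix $j$. Assume one of the following:

* $E_j=\{j\}$ and $\sigma_j$ is nonlinear;
* all rules are shrinkages and $(*)$ holds.

Then $MR_j=w_jT_j^*$ for some $w_j\in\mathbb R$.

*Proof.* We may assume $R_j\ne0$. Put $B=MR$.

If $E_j=\{j\}$, then $F_j=B_j\chi T_j$ with $\chi=\rho_j$. Otherwise $d_j=1$, and the same formula holds with $\chi$ from (2). In the latter case $\chi\not\equiv0$, while $F_j(sh)/s\to0$ as $s\to\infty$ by dominated convergence. So in both cases $\chi$ is Lipschitz and nonlinear, $\chi(0)=0$, and $\chi$ is radial if $d_j\ge2$.

By (F2), the map $MD=M-F$ is cyclically monotone. By Lemma 1, so is
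$$h\mapsto(M-A)h-B_j\chi(T_jh).$$
By (F3) and the surjectivity of $T_j$, the operator $M-A-B_j\chi'(v)T_j$ is symmetric whenever $\chi'(v)$ exists. Therefore $B_jXT_j$ is symmetric for all $X$ in the linear span $\mathcal X$ of the differences $\chi'(v)-\chi'(v')$.

We claim that $\mathcal X$ contains every symmetric operator on $\mathcal K_j$. For $d_j=1$, this holds because $\chi'$ is not constant almost everywhere.

For $d=d_j\ge2$, write $\chi(v)=\alpha(|v|)v$. The function $\alpha$ is bounded, nonconstant and locally Lipschitz on $(0,\infty)$. Wherever $\alpha'(s)$ exists,
$$\chi'(se)=\alpha(s)I+s\alpha'(s)\,ee^\top\qquad(|e|=1).$$
Choose $s$ with $\alpha'(s)\ne0$ and vary $e$. This shows that $\mathcal X$ contains all traceless symmetric operators.

The trace of $\chi'(se)$ is $s^{1-d}(s^d\alpha)'$. If it were constant almost everywhere, then $\alpha=c+c's^{-d}$. This is impossible for a bounded nonconstant $\alpha$. So $\mathcal X$ also contains a symmetric operator with nonzero trace, and the claim follows.

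Take $X=ee^\top$. The operator $h\mapsto\langle T_j^*e,h\rangle B_je$ is symmetric, so $B_je$ is a multiple of $T_j^*e$. This holds for every $e$, and $T_j^*$ is injective. By linearity, the multiple does not depend on $e$. ∎

**Proof of Theorem B.** The implication $2\Rightarrow1$ is trivial.

Assume condition 1. Lemma 2 applies to every $j$ and gives $MR_j=w_jT_j^*$. Since $R_j=\Sigma^{-1}T_j^*$,
$$w_jP_{kj}=R_k^*(MR_j)=(MR_k)^*R_j=w_kP_{kj}.$$
So $w$ is constant on the components of the frame graph. Taking $k=j$ gives
$$R_j^*MR_j=w_jP_{jj}=w_jR_j^*\Sigma R_j.$$
Both $M$ and $\Sigma$ are metrics, and $R_j\ne0$. Hence the $w_j$ lie between two positive constants. Finally, $M=MRT=\sum_jw_jT_j^*T_j$. This is condition 3.

Assume condition 3, and let $W=\bigoplus_jw_jI$. Then $WP=PW$, so
$$MR=T^*WP=T^*PW=T^*W.$$
The implication $4\Rightarrow1$ of Theorem A, which holds for all rules, gives condition 2.

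These arguments also show that $M=I$ is admissible exactly when $\Sigma^{-1}T_j^*=w_jT_j^*$ for all $j$, with $w_j>0$. This is the eigenspace condition. ∎

## 6. Consequences

**Corollary 3 (finite frames).** Let $T\in\mathbb R^{L\times N}$ have rank $N$ and nonzero, pairwise nonparallel rows. Let $D=RS_\gamma T$ with $RT=I$.

* (a) Some $R$ makes $D$ a Euclidean prox if and only if $T^*WT=I$ for a diagonal $W\ge0$. That is, the frame must be scalable in the sense of [KOPT].
* (b) If $N\ge2$ and $L\ge N+2$, then for almost every left inverse $R$ there is no inner product for which $D$ is nonexpansive.
* (c) Suppose that $L>N$ and that every $N$ rows are linearly independent. Then $T^\dagger S_\gamma T$ is nonexpansive, or a generalized prox, only for the metrics $cT^*T$ with $c>0$.
* (d) The Euclidean Lipschitz constant satisfies
$$\operatorname{Lip}(D)^2\ge1+\max_j\big(|r_j|^2|t_j|^2-\langle r_j,t_j\rangle^2\big).$$

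*Proof.* (a) This is Theorem A with $M=I$.

(b) The left inverses form an affine space of dimension $N(L-N)$. By Theorem A, the admissible ones lie in the image of the map $w\mapsto(T^*WT)^{-1}T^*W$, where we may normalize $\sum_jw_j=1$. This map is smooth on an open subset of an affine space of dimension $L-1$. Its image has measure zero because
$$N(L-N)-(L-1)=(N-1)(L-N-1)>0.$$

(c) Suppose that $P$ were block diagonal for a nontrivial partition $J=J_1\cup J_2$. Then
$$N=\operatorname{rank}P=\min(|J_1|,N)+\min(|J_2|,N)>N,$$
a contradiction. So the frame graph is connected, and Theorems A and B apply.

(d) By Lemma 1, the map $h\mapsto h-\rho_j(\langle t_j,h\rangle)r_j$ has Lipschitz constant at most $\operatorname{Lip}(D)$. It is a translation on a half-space, so $\operatorname{Lip}(D)\ge1$. Its derivative at $0$ is $I-r_jt_j^\top$.

Let $r_\perp$ be the component of $r_j$ orthogonal to $t_j$. If $r_\perp\ne0$, the transpose of this derivative maps $u=r_\perp/|r_\perp|$ to $u-|r_\perp|t_j$. This vector has squared norm $1+|r_\perp|^2|t_j|^2$, which is the stated bound. ∎

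For example, if $T$ has rows $(1,0),(0,1),(1,1)$, then $\operatorname{Lip}(T^\dagger S_\gamma T)^2\ge10/9$. Euclidean forward–backward splitting with this operator therefore has a 2-cycle for some least-squares problem and some admissible step size.

**Corollary 4 (Gabor frames).** Let $(\pi(\lambda)g)_{\lambda\in\Lambda}$ and $(\pi(\lambda)\tilde g)_{\lambda\in\Lambda}$ be dual Gabor frames of $L^2(\mathbb R^m)$. Here $\Lambda$ is a lattice and $\pi(\lambda)$ is the time-frequency shift. Let $D$ be analysis with $g$, followed by complex soft thresholding and synthesis with $\tilde g$.

Then $D$ is nonexpansive, or a generalized prox, in some metric if and only if $\tilde g$ is the canonical dual window. It has either property in the $L^2$ metric if and only if, in addition, the frame is tight.

*Proof.* Regard $L^2$ as a real Hilbert space. A nontrivial time-frequency shift has no eigenvector in $L^2$, so the planes $V_\lambda=\mathbb C\pi(\lambda)g$ are distinct. Sufficiency follows from Theorem B.

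For necessity, Theorem A or Lemma 2 gives
$$M(c\,\pi(\lambda)\tilde g)=w_\lambda c\,\pi(\lambda)g\qquad(c\in\mathbb C).$$
In particular, $|w_\lambda|\le\|M\|\|\tilde g\|/\|g\|$. Let $\mathfrak m$ be a translation-invariant mean on the abelian group $\Lambda$. Define a metric $\overline M$ and a number $\overline w$ by
$$\langle\overline Mx,y\rangle=\mathfrak m_\lambda\langle M\pi(\lambda)x,\pi(\lambda)y\rangle,\qquad\overline w=\mathfrak m_\lambda w_\lambda.$$
Since $\pi(\lambda)\pi(\mu)$ is a unimodular multiple of $\pi(\lambda+\mu)$,
$$M\pi(\lambda)\big(c\,\pi(\mu)\tilde g\big)=w_{\lambda+\mu}\,\pi(\lambda)\big(c\,\pi(\mu)g\big).$$
Taking the mean gives $\overline MR=\overline wT^*$. Hence $\overline M=\overline w\Sigma$, so $\overline w>0$ and $R=\Sigma^{-1}T^*$. If $M=I$, then $\overline M=I$, and the frame is tight. ∎

The next corollary extends the negative result of [GN] on the windowed group lasso of [KSD], for translation-invariant windows, to every metric and to nonexpansiveness.

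**Corollary 5 (social shrinkage).** Let $\Omega\subset\mathbb Z^m$ be finite, with $0\in\Omega$ and $|\Omega|\ge2$. Let $\omega_k>0$ for $k\in\Omega$. On $\ell^2(\mathbb Z^m)$ define
$$T_jx=(\omega_kx_{j+k})_{k\in\Omega},\qquad(Dx)_j=x_j\big(1-\gamma/|T_jx|\big)_+,$$
with $(Dx)_j=0$ if $T_jx=0$. There is no metric in which $D$ is nonexpansive or a generalized prox.

*Proof.* Let $R_jc=c_0e_j/\omega_0$, where $(e_j)$ is the standard basis. Then $RT=I$ and $D=R\sigma T$, where $\sigma$ is group soft thresholding. The spaces $V_j$ are distinct and all have dimension $|\Omega|$, so $(*)$ holds.

By Theorem A or Lemma 2, either property would give $MR_j=w_jT_j^*$. The left side has rank 1, and the right side has rank $0$ or $|\Omega|$. ∎

## 7. Proof of Theorem C

The idea of building a norm from the lengths of trajectories comes from the theory of paracontracting matrices of Beyn and Elsner [BE] and Vladimirov, Elsner and Beyn [VEB]. We give a direct proof of the length bound that we need.

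**Lemma 6.** Let $\mathcal A$ be a finite set of self-adjoint operators on a Euclidean space, with $0\le A\le I$ for all $A\in\mathcal A$. There is a constant $C$ such that every trajectory $v_{i+1}=A_iv_i$, with $A_i\in\mathcal A$, satisfies
$$\sum_{i<n}|v_{i+1}-v_i|\le C\big(|v_0|^2-|v_n|^2\big)^{1/2}.$$

*Proof.* We use induction on $|\mathcal A|$. The empty set is trivial. Let $C_0$ work for all proper subsets of $\mathcal A$. For a single step, $|v-Av|^2\le|v|^2-|Av|^2$.

Let $Z$ be the common fixed space of $\mathcal A$. Subtracting the $Z$-component of $v_0$ changes neither side of the inequality, so we may work in the invariant subspace $Z^\perp$. By compactness, there is $\kappa$ such that
$$|v|\le\kappa\max_{A\in\mathcal A}|v-Av|\qquad(v\in Z^\perp).$$

Cut the trajectory into consecutive segments, ending each one as soon as every member of $\mathcal A$ has occurred in it. A final remainder, possibly empty, uses only a proper subset of $\mathcal A$.

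Consider a complete segment from $u$ to $u'$, of length $\ell$. Before its last step it uses a proper subset, so
$$\ell\le(C_0+1)\big(|u|^2-|u'|^2\big)^{1/2}.$$
Each $A\in\mathcal A$ is applied at some point $v_i$ of the segment. Since $\|I-A\|\le1$,
$$|u-Au|\le|u-v_i|+|v_i-Av_i|\le\ell.$$
Thus $|u|\le\kappa\ell$. Using $|u|^2-|u'|^2\le2|u|(|u|-|u'|)$, we obtain
$$\ell\le2\kappa(C_0+1)^2\big(|u|-|u'|\big).$$

These bounds telescope over the complete segments. Also $|v_0|-|v_n|\le(|v_0|^2-|v_n|^2)^{1/2}$. Adding the remainder proves the lemma with $C=2\kappa(C_0+1)^2+C_0$. ∎

**Proof of Theorem C.** Equip $\mathbb R^N$ with the Hilbert norm $|v|_T=|Tv|$. For a diagonal matrix $\Theta$ with entries in $\{0,1\}$, put
$$A_\Theta=I-T^\dagger\Theta T.$$
For the corresponding inner product, $A_\Theta$ is self-adjoint and $0\le A_\Theta\le I$.

Let $\nu(v)$ be the supremum of the $|\cdot|_T$-lengths of all finite trajectories of these operators starting at $v$. This is a supremum of seminorms, and it is finite by Lemma 6. Since $A_I=0$, we have $\nu(v)\ge|v|_T$. So $\nu$ is a norm. Prepending one step to a trajectory gives
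$$\nu(A_\Theta v)+|T^\dagger\Theta Tv|_T\le\nu(v).$$

If $T^\dagger\Theta Tv=0$, then $|\Theta Tv|^2=\langle T^*\Theta Tv,v\rangle=0$. There are only finitely many $\Theta$, so there is $c>0$ such that
$$|T^\dagger\Theta Tv|_T\ge2c\,|\Theta Tv|\qquad\text{for all }\Theta\text{ and }v.$$
Choose $\varepsilon>0$ so that $\|R-T^\dagger\|\le\varepsilon$ implies $\nu((R-T^\dagger)u)\le c|u|$ for all $u$. The triangle inequality then gives
$$\nu(v-R\Theta Tv)+c\,|\Theta Tv|\le\nu(v). \tag{3}$$
The left side is convex in $\Theta$. Hence (3) holds for all diagonal $\Theta$ with entries in $[0,1]$.

Each $\rho_j$ is nondecreasing and 1-Lipschitz. So $\rho(Tx)-\rho(Ty)=\Theta T(x-y)$ for one such $\Theta$. With $v=x-y$ we have $Dx-Dy=v-R\Theta Tv$, and (3) is the assertion. ∎

## 8. Proof of Theorem D

By scaling, assume $\gamma=1$. Let $V=\operatorname{ran}T$, and let $P=TT^\dagger$ be the orthogonal projection onto $V$. Let $\Pi=I-S_1$ be the projection onto the cube $\mathcal C=[-1,1]^L$.

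Put $\xi=Tx$ and $y=T\widehat Dx$. The vector $y$ minimizes $\frac12|\xi-y|^2+\|y\|_1$ over $V$. It is characterized by
$$y\in V,\qquad\xi-y=Pb\quad\text{for some }b\in\partial\|\cdot\|_1(y). \tag{4}$$
Since $TDx=\xi-P\Pi\xi$,
$$T(Dx-\widehat Dx)=P\delta,\qquad\delta=b-\Pi\xi. \tag{5}$$

**Part 1.** Let $q=b-Pb$. The subgradient condition gives $b=\Pi(y+b)=\Pi(\xi+q)$. The projection $\Pi$ is firmly nonexpansive, so $|\delta|^2\le\langle\delta,q\rangle$. Equivalently, $|\delta-q/2|\le|q|/2$. As $Pq=0$ and $b\in\mathcal C$,
$$|P\delta|=|P(\delta-q/2)|\le\tfrac12|q|\le\tfrac12\sqrt{L-|Pb|^2}.$$

It remains to show that $|Pb|\ge1$ whenever the error is nonzero.

* If $y\ne0$, then $|Pb|\,|y|\ge\langle b,y\rangle=\|y\|_1\ge|y|$.
* If $y=0$ and $\xi\notin\mathcal C$, then $|Pb|=|\xi|>1$.
* If $y=0$ and $\xi\in\mathcal C$, then $Dx=\widehat Dx=0$.

**Part 2.** Let $m=L-1\ge2$ and $k=\lfloor m/2\rfloor$. For $n\ge1$, put
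$$y=(n,1,\dots,1,\underbrace{0,\dots,0}_{k})\in\mathbb R^L,\qquad b=(1,\dots,1),\qquad\tau=\frac{\|y\|_1}{|y|^2},\qquad q=b-\tau y.$$
Let $\delta$ be the indicator vector of the last $k$ coordinates. Then $q\perp y$ and $\langle\delta,q\rangle=k$. Thus
$$u=\delta-\frac{k}{|q|^2}\,q$$
is also orthogonal to $q$.

Since $2\le N\le L-1$, there is an $N$-dimensional subspace $V$ with $\{y,u\}\subset V\subseteq q^\perp$. Let the columns of $T$ be an orthonormal basis of $V$, and choose $x$ with $Tx=\xi=(1+\tau)y$.

We have $Pb=\tau y=\xi-y$ and $b\in\partial\|\cdot\|_1(y)$, so (4) holds. Also $\Pi\xi=b-\delta$. By (5), the error is $P\delta=u$.

As $n\to\infty$, we have $|q|^2=L-\|y\|_1^2/|y|^2\to m$. Therefore
$$|u|^2=k-\frac{k^2}{|q|^2}\longrightarrow\frac{k(m-k)}m.$$
This limit is $m/4$ if $L$ is odd, and $(m-1/m)/4$ if $L$ is even.

**Part 3.** Suppose that the nonzero rows of $T$ are signed repetitions of a basis. Then $S_1V\subseteq V$. The unconstrained minimizer $S_1\xi$ is therefore also the minimizer over $V$, and $D=\widehat D$.

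Conversely, suppose that $D=\widehat D$. For $\xi\in V$ we have $\langle PS_1\xi,\xi\rangle=\langle S_1\xi,\xi\rangle$, which is positive unless $\xi\in\mathcal C$. So $Dx=0$ exactly when $\xi\in\mathcal C$. By (4), $\widehat Dx=0$ exactly when $\xi\in P\mathcal C$. Hence $P\mathcal C\subseteq\mathcal C$, which means that
$$\sum_k|P_{jk}|\le1\qquad\text{for every }j.$$

Let $p_k=Pe_k$, so that $P_{jk}=\langle p_j,p_k\rangle$. Choose $j$ with $\mu=P_{jj}>0$ maximal. Then $|P_{jk}|\le\mu$ for all $k$, and
$$\mu=\sum_kP_{jk}^2\le\mu\sum_k|P_{jk}|\le\mu.$$
Thus every $|P_{jk}|$ is $0$ or $\mu$. By the equality case of the Cauchy–Schwarz inequality, each $p_k$ is either orthogonal to $p_j$ or equal to $\pm p_j$.

The indices with $p_k=\pm p_j$ form a diagonal block of $P$. Remove this block and repeat the argument. It follows that the nonzero $p_k$ are pairwise orthogonal or equal up to sign.

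Finally, $p_k=T\Sigma^{-1}t_k$, where $t_k$ is the $k$-th row of $T$, and $T\Sigma^{-1}$ is injective. So the nonzero rows, taken up to sign and without repetition, are linearly independent. They span $\mathbb R^N$, so they form a basis. ∎
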